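\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Topological recursion for shifted Witten classes from a resolvent}
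\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14H70, 53D45}
\keywords{Witten $r$-spin class, topological recursion, Faber polynomials}

\begin{document}

\begin{abstract}
Charbonnier, Chidambaram, Garcia-Failde and Giacchetto proved that topological recursion on two families of polynomial spectral curves computes the descendant integrals of two shifts of the Witten $r$-spin class. We give a short algebraic proof that treats all semisimple shifts at once. The functions in which the correlators are expanded are the components of the resolvent $(v_1-z)^{-1}$ in the quantum algebra, and three identities for this resolvent turn the Virasoro constraints of a point into the recursion. Beyond the standard properties of the Witten class, we use only Teleman's theorem and the Witten--Kontsevich theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
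\tableofcontents

\section{Introduction}

By the Witten--Kontsevich theorem \cite{Wit91,Kon92}, integrals of $\psi$-classes over $\Mbar_{g,n}$ obey Virasoro constraints. These constraints can be rewritten as the topological recursion of Eynard and Orantin \cite{EO07} on the curve $x=y^2$. The Witten $r$-spin class \cite{Wit93} is the cohomological field theory (CohFT) that plays the same role for the curve $x=y^r$.

For $r\ge3$ this CohFT is not semisimple, but its shift along a generic vector $\tau$ is, and Teleman's theorem \cite{Tel12} then applies. Pandharipande, Pixton and Zvonkine \cite{PPZ19} made the reconstruction explicit for $\tau$ proportional to $v_{r-2}$ or to $v_1$. The main theorem of Charbonnier, Chidambaram, Garcia-Failde and Giacchetto \cite[theorem~A]{CCGG24} attaches a global spectral curve to each of these two shifts. Our purpose is to give a simpler proof of that theorem.

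It costs nothing to allow an arbitrary shift $\tau=\sum_{a=0}^{r-2}\tau_av_a$. Put $s_j=\tau_{r-j}/r$ and define monic polynomials $\phi_n$ and $F_n$ of degree $n$ by
\begin{equation}\label{eqn:polys}
Q_z(w)=1-zw+\sum_{j=2}^r s_jw^j,\qquad
\frac1{Q_z(w)}=\sum_{n\ge0}\phi_n(z)w^n,\qquad
-\log Q_z(w)=\sum_{n\ge1}F_n(z)\frac{w^n}{n}.
\end{equation}
The $F_n$ are known as Faber polynomials.

\begin{introthm}[Theorem~\ref{thm:main} and subsection~\ref{subsec:two}]\label{thm:A}
Let $r\ge2$ and suppose that $F_r'$ has simple zeros. Then the correlators of the spectral curve
\[
x(z)=F_r(z),\qquad y(z)=z,\qquad \omega_{0,2}(z_1,z_2)=\frac{dz_1dz_2}{(z_1-z_2)^2}
\]
on $\P^1$ are expressed through the shifted Witten class $W^\tau$, for $2g-2+n>0$, by
\begin{equation}\label{eqn:main}
\omega_{g,n}(z_1,\dots,z_n)=(-r)^{g-1}\sum_{a_1,\dots,a_n=0}^{r-2}\int_{\Mbar_{g,n}}W^\tau_{g,n}(v_{a_1}\otimes\cdots\otimes v_{a_n})\prod_{j=1}^n\sum_{k_j\ge0}\psi_j^{k_j}\,d\xi^{k_j,a_j}(z_j).
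\end{equation}
Here $\xi^a=-\phi_{r-2-a}/\phi_{r-1}$ and $\xi^{k,a}=\de_x^k\xi^a$, with $\de_x=\frac1{x'(z)}\frac d{dz}$. In particular, for $\epsilon\ne0$, the formula holds in the following two cases.
\begin{enumerate}
\item $\tau=\epsilon r\,v_{r-2}$, where $x=V_r(z,\epsilon)$ and $\xi^a=-U_{r-1-a}(z,\epsilon)/U_r(z,\epsilon)$ in terms of Lucas polynomials.
\item $\tau=\epsilon r\,v_1$ with $r\ge3$, where $x=z^r-r\epsilon z$ and $\xi^a=-z^{r-2-a}/(z^{r-1}-\epsilon)$.
\end{enumerate}
\end{introthm}

Cases (1) and (2) are the two parts of \cite[theorem~A]{CCGG24}. That paper goes on to deduce the recursion on the $r$-Airy curve and Witten's $r$-spin conjecture, a theorem of \cite{FSZ10}, by letting $\epsilon\to0$ in case (2). We add nothing to that deduction.

\subsection*{Motivation and method of proof}

The proof in \cite{CCGG24} computes the $R$-matrix of each spectral curve and compares it with the one computed in \cite{PPZ19}. No $R$-matrix appears in the statement, so one may hope to compute neither. This becomes possible once the functions $\xi^a$ are assembled into the vector
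\[
\Xi(z)=\sum_{a=0}^{r-2}\xi^a(z)\,v_a .
\]
Write $E$ for quantum multiplication by the Euler field, $\mu$ for the grading operator, and $\pair{\cdot}{\cdot}$ for $-1/r$ times the $r$-spin pairing.

\begin{introthm}[Proposition~\ref{prop:resolvent}]\label{thm:B}
In the quantum algebra of $W^\tau$ one has $\Xi(z)=(v_1-z)^{-1}$, and
\[
\de_xy=\pair{\one}{\Xi},\qquad
(\de_{x(z)}+\de_{x(z')})\log(z'-z)=\pair{\Xi(z')}{\Xi(z)},\qquad
(x+E)\,\de_x\Xi+\bigl(\mu+\tfrac12\bigr)\Xi=0.
\]
\end{introthm}

Once multiplication by $v_1$ is known, these formulae come from taking the difference $1/Q_z-1/Q_{z'}$. Expanded at a ramification point, the third identity is the recursion that characterises the $R$-matrix. The first two then match $y$ with the translation and $\omega_{0,2}$ with the legs and edges in Givental's formula. After this, the Virasoro constraints of a point are the loop equations of the curve.

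The proof has three inputs: the standard properties of the Witten class (subsection~\ref{subsec:Witten}), Teleman's theorem, and the Witten--Kontsevich theorem. It uses no exponential integrals, no formula for $R$, and no singularity theory. It does not assume the correspondence between topological recursion and CohFTs. Coinciding critical values, which occur in case (1), need no separate treatment.

\subsection*{Relation to earlier work}

We know of the following routes to Theorem~\ref{thm:A} or to closely related statements.

\begin{itemize}
\item In \cite{CCGG24}, the correspondence of \cite{Eyn14,DOSS14,DNOPS18} expresses the $R$-matrix of each curve by integrals over Lefschetz thimbles. These are expanded with the help of two generalised Airy equations and matched with \cite{PPZ19}. The expansions have independent interest, and we do not reprove them.

\item Dunin-Barkowski, Norbury, Orantin, Popolitov and Shadrin treat all shifts with distinct critical values. They do so in \cite[theorem~7.1]{DNOPS19} through Dubrovin's superpotential, and in \cite{DNOPS18} through Hurwitz Frobenius manifolds. Our general statement can be deduced from theirs by continuity in $\tau$, so we claim novelty only for the proof. The idea of recognising $R$ by homogeneity is in \cite{DNOPS19}, and Guo and Zhang \cite{GZ25} give a general criterion for it.

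\item Guo, Ji, Yang and Zhang \cite{GJYZ26} relate polynomial spectral curves to shifted $r$-spin invariants through the generalised Kontsevich model, by comparing reduced KP hierarchies and string equations. This route requires the integrability of $r$-spin theory.
\end{itemize}

The first two routes rest on our three inputs together with the additional theory just described.

Several of our steps have known antecedents. Lemma~\ref{lem:product} is a form of the description of the $A_{r-1}$ model in flat coordinates by Dijkgraaf, Verlinde and Verlinde \cite{DVV91b}. In Theorem~\ref{thm:B}, the second identity is the genus zero case of Eynard's factorisation of $\omega_{0,2}$ \cite{Eyn14} before Laplace transform, and the third is Dubrovin's equation for periods \cite{Dub96}. That periods expand through $R$ is due to Givental \cite{Giv03}. Obtaining a local recursion by conjugating Virasoro constraints is Milanov's method \cite{Mil14}, also used by Xiong and Zhou \cite{XZ26}. The passage from loop equations to residues is standard \cite{BEO15}. Our contribution is to notice that the period vector is a resolvent, and to derive everything required of it from \eqref{eqn:polys}. All the steps named in this paragraph are proved below.

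\section{Witten classes, reconstruction and recursion}

We use the conventions of \cite[section~2]{CCGG24} for CohFTs and topological recursion, and we work over $\C$.

\subsection{Witten classes}\label{subsec:Witten}

Let $H$ have basis $v_0,\dots,v_{r-2}$, pairing $\eta(v_a,v_b)=\delta_{a+b,r-2}$ and unit $\one=v_0$. Set $v_a=0$ for all other integers $a$. The Witten class $W$ \cite{Wit93,PV01,Chi06} is a CohFT with flat unit on $H$ with the following properties, collected in \cite[introduction]{PPZ19}.
\begin{itemize}
\item[(W1)] The class $W_{g,n}(v_{a_1}\otimes\cdots\otimes v_{a_n})$ has pure complex degree $\frac1r\bigl((r-2)(g-1)+\sum_ja_j\bigr)$.
\item[(W2)] One has $W_{0,3}(v_a\otimes v_b\otimes v_c)=\delta_{a+b+c,r-2}$. For $r\ge3$, the integral of $W_{0,4}(v_1\otimes v_1\otimes v_{r-2}\otimes v_{r-2})$ is $1/r$.
\end{itemize}
The shifted class is the finite sum
\[
W^\tau_{g,n}(\,\cdot\,)=\sum_{m\ge0}\frac1{m!}\,p_{m*}W_{g,n+m}(\,\cdot\otimes\tau^{\otimes m}),
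\]
where $p_m$ forgets the last $m$ points. It is a homogeneous CohFT with flat unit \cite{PPZ15,PPZ19}. Its quantum product, Euler operator and grading operator are given by
\begin{equation}\label{eqn:Euler}
\eta(v_a\bullet v_b,v_c)=W^\tau_{0,3}(v_a\otimes v_b\otimes v_c),\qquad
E=\Bigl(\sum_{j=2}^rjs_jv_{r-j}\Bigr)\bullet\,,\qquad
\mu v_a=\Bigl(\frac{a+1}r-\frac12\Bigr)v_a.
\end{equation}
The vector in brackets is the Euler field $\sum_a(1-\frac ar)\tau_av_a$. To absorb the prefactor in \eqref{eqn:main}, put
\[
\Omega_{g,n}=(-r)^{g-1}W^\tau_{g,n},\qquad \pair{\cdot}{\cdot}=-\tfrac1r\,\eta .
\]
Then $\Omega$ is a homogeneous CohFT for the pairing $\pair{\cdot}{\cdot}$, with the same $\one$, $\bullet$, $E$ and $\mu$. Adjoints are denoted by $\dag$.

\subsection{The Witten--Kontsevich theorem}

For $k\ge0$, and with $(-1)!!=1$, set
\[
\nu_k=\frac{\zeta^{2k+1}}{(2k+1)!!},\qquad \chi_k=-\frac{(2k-1)!!}{\zeta^{2k+1}}.
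\]
We write $\approx$ for equality of quadratic differentials modulo $O(\zeta^2)\,d\zeta^2$. Let
\[
Z_{\mathrm{WK}}(t;\hbar)=\exp\sum_{2g-2+n>0}\frac{\hbar^{g-1}}{n!}\int_{\Mbar_{g,n}}\prod_{j=1}^n\sum_{k\ge0}t_k\psi_j^k .
\]

\begin{theorem}[\cite{Wit91,Kon92,DVV91a}]\label{thm:WK}
With $A=\sum_{k\ge0}(t_k-\delta_{k,1})\,d\nu_k$ and $D=\sum_{k\ge0}d\chi_k\,\frac{\de}{\de t_k}$, one has
\begin{equation}\label{eqn:WK}
\Bigl(A^2+2\hbar AD+\hbar^2D^2+\hbar\frac{d\zeta^2}{4\zeta^2}\Bigr)Z_{\mathrm{WK}}\approx0 .
\end{equation}
\end{theorem}

For $m\ge-1$, the coefficient of $4\hbar\,\zeta^{-2m-2}d\zeta^2$ in this operator is the usual Virasoro operator $L_m$.

\subsection{Teleman's theorem}\label{subsec:Teleman}

We use the formulation of \cite{PPZ15} and \cite[section~2.3]{PPZ19}.

\begin{theorem}[\cite{Tel12}]\label{thm:Teleman}
A homogeneous semisimple CohFT with flat unit is obtained from its degree zero part by the unit-preserving action of a series $R(u)=\sum_{m\ge0}R_mu^m$ satisfying $R(u)R^\dag(-u)=\Id$ and
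\begin{equation}\label{eqn:R}
R_0=\Id,\qquad [R_{m+1},E]=(m+\mu)R_m\quad(m\ge0).
\end{equation}
\end{theorem}

Let us spell out this action for semisimple $\Omega$. Choose an orthonormal basis $(e_i)$ and scalars $h_i$ such that the $h_ie_i$ are the primitive idempotents. The degree zero part of $\Omega_{g,n}$ is $h_i^{2-2g-n}$ on $e_i^{\otimes n}$ and vanishes on mixed tensors. Put $S(u)=R(u)^{-1}=\sum_mS_mu^m$, so that $S_m^\dag=(-1)^mR_m$, and define
\begin{equation}\label{eqn:weights}
y^i_k=\pair{S_k\one}{e_i},\qquad
T^i_k=h_i\delta_{k,1}-y^i_{k-1},\qquad
\sum_{k,l\ge0}P_{k,l}\,u^kv^l=\frac{\Id-S(u)S^\dag(v)}{u+v}.
\end{equation}
Coefficients $y^i_k$ and $P_{k,l}$ with a negative index are zero. Note that $T^i_0=T^i_1=0$ and $P_{k,l}^\dag=P_{l,k}$.

By definition, the action is a sum over stable graphs. Vertices carry the degree zero part translated by $T$, edges carry $P$, and legs carry $S$. Integrating against $\psi$-classes and summing the graphs by Wick's theorem gives Givental's formula \cite{Giv01}, as follows. In variables $t^i_k$, set
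\[
\Delta=\frac12\sum_{i,j,k,l}\pair{e_j}{P_{k,l}e_i}\frac{\de^2}{\de t^j_k\,\de t^i_l},\qquad
Z_0=\prod_iZ_{\mathrm{WK}}\Bigl(\frac{t^i+T^i}{h_i};\frac\hbar{h_i^2}\Bigr),
\]
and define $\mc F=\sum_g\hbar^g\mc F_g$ by $e^{\mc F/\hbar}=e^{\hbar\Delta}Z_0$. Then $\mc F_0=O(t^3)$, and for $f_1,\dots,f_n\in H[[u]]$,
\begin{equation}\label{eqn:Givental}
\int_{\Mbar_{g,n}}\Omega_{g,n}\bigl(f_1(\psi_1)\otimes\cdots\otimes f_n(\psi_n)\bigr)=\nabla_{Sf_1}\cdots\nabla_{Sf_n}\mc F_g\big|_{t=0},
\end{equation}
where $\nabla_f$ is linear in $f$ and $\nabla_{u^ke_i}=\de/\de t^i_k$.

No convergence question arises. If each $t^i_k$ has weight $1$ and $\hbar$ has weight $2$, then every homogeneous part of $Z_0$ is a polynomial in $t$ and $\hbar^{\pm1}$, for dimension reasons. The operator $\hbar\Delta$ preserves the weight.

\subsection{Topological recursion}

Let $x$ be a polynomial with simple critical points $\alpha_i$, and let $\sigma$ be the local involution at $\alpha_i$ that preserves $x$. Take $\omega_{0,1}=y\,dx$, with $y$ and $\omega_{0,2}$ as in Theorem~\ref{thm:A}. For $2g-2+n>0$ and $N=\{2,\dots,n\}$, the correlators are defined by
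\begin{equation}\label{eqn:TR}
\begin{split}
\omega_{g,n}(z_1,z_N)=\sum_i\Res_{z=\alpha_i}
\frac{\frac12\int_{\sigma z}^z\omega_{0,2}(z_1,\cdot)}{\bigl(y(z)-y(\sigma z)\bigr)dx(z)}
\biggl[&\omega_{g-1,n+1}(z,\sigma z,z_N)\\
&+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N}}^{\text{no }(0,1)}\omega_{g_1,1+|I|}(z,z_I)\,\omega_{g_2,1+|J|}(\sigma z,z_J)\biggr],
\end{split}
\end{equation}
where the terms containing $\omega_{0,1}$ are omitted from the sum.

\section{Faber polynomials and the resolvent}

In this section $\tau$ is arbitrary and $x=F_r$.

\subsection{The polynomials}

We set $F_0=1$, and $\phi_n=0$ for $n<0$.

\begin{lemma}\label{lem:polys}
For $n\ge1$,
\begin{gather}
\phi_n=z\phi_{n-1}-\sum_js_j\phi_{n-j},\qquad
F_n'=n\phi_{n-1},\qquad
F_n=z\phi_{n-1}-\sum_jjs_j\phi_{n-j},\label{eqn:Newton}\\
\frac{\phi_n(z)-\phi_n(z')}{z-z'}=\sum_{\substack{p+q=n-1\\p,q\ge0}}\phi_p(z)\phi_q(z'),\qquad
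\frac{F_n(z)-F_n(z')}{z-z'}=\sum_{\substack{p+q=n-1\\p,q\ge0}}F_p(z)\phi_q(z').\label{eqn:diff}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eqn:Newton}, expand $Q_z\cdot Q_z^{-1}=1$ and differentiate $-\log Q_z$ in $z$ and in $w$. The first formula in \eqref{eqn:diff} is the coefficient of $w^n$ in
\[
\frac1{Q_z}-\frac1{Q_{z'}}=\frac{(z-z')\,w}{Q_zQ_{z'}}.
\]
For the second, note that $\sum_{n\ge0}F_n(z)w^n=G/Q_z$, where $G=Q_z-w\de_wQ_z$ does not depend on $z$, and multiply the last display by $G$.
\end{proof}

\subsection{The quantum product}

\begin{lemma}\label{lem:product}
For $0\le a\le r-2$,
\begin{equation}\label{eqn:product}
v_1\bullet v_a=v_{a+1}+\sum_{j=2}^rs_jv_{a+1-j}.
\end{equation}
Hence $\phi_a(v_1)=v_a$ for $0\le a\le r-1$. In particular, $z\mapsto v_1$ induces an isomorphism $\C[z]/(x')\cong(H,\bullet)$, and $E$ is multiplication by $-x(v_1)$.
\end{lemma}

\begin{proof}
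The consequences follow from \eqref{eqn:product} by \eqref{eqn:Newton} and \eqref{eqn:Euler}. For $r=2$ both sides of \eqref{eqn:product} vanish, so let $r\ge3$. Write $M_c$ for multiplication by $v_c$, put $M=M_1$, and let $M^\circ$ be the operator defined by the right-hand side of \eqref{eqn:product}. The entries $\eta(M_cv_a,v_b)$ are the third derivatives of one polynomial in $\tau$, so $\de M/\de\tau_c=\de M_c/\de\tau_1$.

By (W1), the integral of $W_{0,n}(v_{a_1}\otimes\cdots\otimes v_{a_n})$ vanishes unless $\sum_j(r-a_j)=2r+2$. Each $r-a_j$ is at least $2$. Together with (W2), this has two consequences.
\begin{enumerate}
\item[(i)] The vector $Mv_a-v_{a+1}$ lies in the span of the $v_b$ with $b<a$, and it vanishes at $\tau=0$.
\item[(ii)] An integral with two insertions $v_1$ and at least two further insertions vanishes unless these are exactly $v_{r-2},v_{r-2}$. Thus $\frac{\de M}{\de\tau_1}v=\frac1r\,\eta(\one,v)\,\one$ for all $v\in H$.
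\end{enumerate}
By (i), for $c\le r-2$ there is a unique monic polynomial $f_c$ of degree $c$ with $v_c=f_c(M)\one$, and $M_c=f_c(M)$ by associativity. The coefficients of $f_c$ are universal polynomials in the components of $Mv_0,\dots,Mv_{r-3}$. By (ii) they do not depend on $\tau_1$. By \eqref{eqn:Newton}, the same construction applied to $M^\circ$ gives $\phi_c$.

Let $\mathfrak m=(\tau_0,\dots,\tau_{r-2})$. We show that $M\equiv M^\circ$ modulo $\mathfrak m^k$ for every $k\ge1$. The case $k=1$ is in (i). If the claim holds for $k$, then $f_c\equiv\phi_c$ for $c\le r-2$, so the $f_c$ satisfy the first formula in \eqref{eqn:diff} modulo $\mathfrak m^k$. The Leibniz rule therefore gives, modulo $\mathfrak m^k$,
\[
\frac{\de M}{\de\tau_c}v_a=\frac{\de f_c(M)}{\de\tau_1}v_a
\equiv\sum_{p+q=c-1}M_p\frac{\de M}{\de\tau_1}M_qv_a
=\frac1r\sum_{p+q=c-1}\eta(v_q,v_a)\,v_p
=\frac1r\,v_{a+c+1-r}=\frac{\de M^\circ}{\de\tau_c}v_a .
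\]
Since $M=M^\circ$ at $\tau=0$, the claim holds for $k+1$. Hence $M=M^\circ$.
\end{proof}

\subsection{The resolvent}

Recall that $\Xi=\sum_a\xi^av_a$, with $\xi^a=-\phi_{r-2-a}/\phi_{r-1}$, and that $x'=r\phi_{r-1}$.

\begin{proposition}\label{prop:resolvent}
One has $\Xi(z)=(v_1-z)^{-1}$ in $(H,\bullet)$, and
\begin{align}
\de_xy&=\pair{\one}{\Xi},\label{eqn:id:y}\\
(\de_{x(z)}+\de_{x(z')})\log(z'-z)&=\pair{\Xi(z')}{\Xi(z)},\label{eqn:id:B}\\
(x+E)\,\de_x\Xi+\bigl(\mu+\tfrac12\bigr)\Xi&=0.\label{eqn:id:R}
\end{align}
\end{proposition}

\begin{proof}
Clear denominators in \eqref{eqn:diff} and substitute $z'=v_1$, with $n=r-1$ in the first formula and $n=r$ in the second. By Lemma~\ref{lem:product},
\[
\phi_{r-1}(z)\one=(z-v_1)\bullet\sum_{a=0}^{r-2}\phi_{r-2-a}(z)v_a,\qquad
(x+E)\one=(z-v_1)\bullet\sum_{a=0}^{r-2}F_{r-1-a}(z)v_a .
\]
The first equation says that $\Xi=(v_1-z)^{-1}$. The second then reads $(x+E)\Xi=-\sum_aF_{r-1-a}v_a$. Applying $\de_x$ gives
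\[
\Xi+(x+E)\de_x\Xi=\sum_a\frac{r-1-a}r\,\xi^av_a=\bigl(\tfrac12-\mu\bigr)\Xi,
\]
which is \eqref{eqn:id:R}. Both sides of \eqref{eqn:id:y} equal $1/(r\phi_{r-1})$. By \eqref{eqn:diff}, both sides of \eqref{eqn:id:B} equal
\[
-\frac{\phi_{r-1}(z)-\phi_{r-1}(z')}{r\,(z-z')\,\phi_{r-1}(z)\,\phi_{r-1}(z')}.\qedhere
\]
\end{proof}

\section{The spectral curves}

From now on $x'$ has simple zeros $\alpha_1,\dots,\alpha_{r-1}$. By Lemma~\ref{lem:product}, this is equivalent to the semisimplicity of $\Omega$. For $2g-2+n>0$, the right-hand side of \eqref{eqn:main} is
\[
\varpi_{g,n}(z_1,\dots,z_n)=\int_{\Mbar_{g,n}}\Omega_{g,n}\Bigl(\bigotimes_{j=1}^n\sum_{k\ge0}\psi_j^k\,d\,\de_x^k\Xi(z_j)\Bigr).
\]
We also set $\varpi_{0,1}=\omega_{0,1}$ and $\varpi_{0,2}=\omega_{0,2}$.

\begin{theorem}\label{thm:main}
The differentials $\varpi_{g,n}$ satisfy \eqref{eqn:TR}. Consequently $\varpi_{g,n}=\omega_{g,n}$.
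\end{theorem}

Define rational functions by
\[
\Theta_{-1}=0,\qquad \Theta_k=\de_x\Theta_{k-1}+S_k\Xi,\qquad \Theta^i_k=\pair{\Theta_k}{e_i},
\]
so that $\sum_ku^k\Theta_k=S(u)\sum_ku^k\de_x^k\Xi$. For $2g-2+n>0$, formula \eqref{eqn:Givental} becomes
\begin{equation}\label{eqn:delta}
\varpi_{g,n}(z_1,\dots,z_n)=\delta(z_1)\cdots\delta(z_n)\mc F_g\big|_{t=0},\qquad
\delta(z)=\sum_{j,k}d\Theta_k^j(z)\frac{\de}{\de t_k^j}.
\end{equation}

\subsection{Expansions at a ramification point}

Near $\alpha_i$ choose a coordinate $\zeta$ with $x=x_i-\zeta^2/2$, where $x_i=x(\alpha_i)$. Then $\sigma$ is $\zeta\mapsto-\zeta$. For a function or a differential $f$, write $f^\pm=\frac12(f\pm\sigma^*f)$. These projections commute with $d$ and with $\de_x=-\zeta^{-1}\de_\zeta$. The operator $\de_x$ is invertible on odd Laurent series, and
\[
\de_x\nu_k=-\nu_{k-1},\qquad \de_x\chi_k=\chi_{k+1}.
\]
We use the first relation to define $\nu_k$ for negative $k$. In particular $\nu_{-1}=1/\zeta=-\chi_0$.

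By Lemma~\ref{lem:product}, the primitive idempotents $\pi_i$ satisfy $v_1\bullet\pi_i=\alpha_i\pi_i$ and $E\pi_i=-x_i\pi_i$. Hence $\Xi=\sum_i\pi_i/(\alpha_i-z)$. Comparing residues at $\alpha_i$ in \eqref{eqn:id:y} gives
\[
\pair{\pi_i}{\pi_i}=\pair{\one}{\pi_i}=-\frac1{x''(\alpha_i)}=\Bigl(\frac{dz}{d\zeta}\Big|_{\zeta=0}\Bigr)^2 .
\]
We may therefore take $h_i=\frac{dz}{d\zeta}\big|_{\zeta=0}$ and $e_i=\pi_i/h_i$ in subsection~\ref{subsec:Teleman}. With this choice, $\Xi=-e_i/\zeta+O(1)$ near $\alpha_i$.

\begin{lemma}\label{lem:R}
Near $\alpha_i$ one has $\Xi^-=-\sum_{m\ge0}S_m^\dag e_i\,\nu_{m-1}$.
\end{lemma}

\begin{proof}
Define endomorphisms $\widetilde R_m$ by requiring, for each $i$, that $\Xi^-=-\sum_{m\ge0}(-1)^m\widetilde R_me_i\,\nu_{m-1}$ near $\alpha_i$. Then $\widetilde R_0=\Id$. Since $(x-x_i)\de_x\nu_{m-1}=(m-\frac12)\nu_{m-1}$, the coefficient of $\nu_{m-1}$ in \eqref{eqn:id:R} gives
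\[
(x_i+E)\widetilde R_{m+1}e_i+(m+\mu)\widetilde R_me_i=0 .
\]
As $x_ie_i=-Ee_i$, the series $\widetilde R$ solves \eqref{eqn:R}.

It remains to see that $\widetilde R=R$. Write \eqref{eqn:R} as $[R,E]=u(u\de_u+\mu)R$. It follows that $C=R^{-1}\widetilde R$ satisfies $[C,E]=u^2\de_uC$, that is, $[C_{m+1},E]=mC_m$. Let $m\ge1$ and suppose that $(m-1)C_{m-1}=0$, which is true for $m=1$. Then $C_m$ lies in both the kernel and the image of $[\,\cdot\,,E]$. This operator is diagonalisable, so $C_m=0$. By induction $C=\Id$.
\end{proof}

\begin{proposition}\label{prop:local}
For $z$ near $\alpha_i$ and $z'$ away from the ramification points, the odd parts with respect to $z$ are
\begin{align}
\omega_{0,1}^-(z)&=-\sum_{k\ge0}y^i_{k-1}\,d\nu_k,\label{eqn:loc:y}\\
\omega_{0,2}^-(z,z')&=\sum_{k\ge0}d\Theta_k^i(z')\,d\nu_k,\label{eqn:loc:B}\\
\Theta_k^-(z)&=e_i\,\chi_k+\sum_{l\ge0}P_{k,l}e_i\,\nu_l.\label{eqn:loc:Theta}
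\end{align}
In each case the even part is holomorphic at $\alpha_i$.
\end{proposition}

\begin{proof}
By \eqref{eqn:id:y} and Lemma~\ref{lem:R}, $\de_xy^-=-\sum_ky^i_k\nu_{k-1}$. Hence $y^-=\sum_ky^i_k\nu_k$. Since $\nu_k\,dx=-d\nu_{k+1}$, this gives \eqref{eqn:loc:y}.

Write the odd part of $\log(z'-z)$ as $\sum_{k\ge0}\ell_k(z')\nu_k$, and put $\ell_{-1}=0$. The coefficient of $\nu_{k-1}$ in \eqref{eqn:id:B} reads $\de_x\ell_{k-1}-\ell_k=-\pair{S_k\Xi}{e_i}$. Hence $\ell_k=\Theta^i_k$. Differentiating in $z$ and $z'$ gives \eqref{eqn:loc:B}.

By \eqref{eqn:weights}, $P_{k-1,l}+P_{k,l-1}=-S_kS_l^\dag$ for $(k,l)\neq(0,0)$. So for $k=0$, equation \eqref{eqn:loc:Theta} is Lemma~\ref{lem:R}. For $k\ge1$, induction gives
\[
\Theta_k^-=\de_x\Theta_{k-1}^-+S_k\Xi^-
=e_i\chi_k-\sum_{l\ge0}\bigl(P_{k-1,l}+S_kS_l^\dag\bigr)e_i\,\nu_{l-1}
=e_i\chi_k+\sum_{l\ge1}P_{k,l-1}e_i\,\nu_{l-1}.
\]

Finally, $\omega_{0,1}$ and $\omega_{0,2}(\cdot,z')$ are holomorphic at $\alpha_i$. Since $\Xi$ has a simple pole, $\Xi^+$ is a holomorphic function of $x$, and so is every $\Theta_k^+$.
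\end{proof}

\subsection{From Virasoro constraints to the recursion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i$, take $z$ near $\alpha_i$, and keep $z_1,\dots,z_n$ away from the ramification points.

\smallskip\noindent
\emph{Step 1: conjugation.}
Translate and rescale Theorem~\ref{thm:WK} as in the $i$-th factor of $Z_0$, and multiply by $h_i^2$. By \eqref{eqn:loc:y}, the result is equation \eqref{eqn:WK} for $Z_0$, with
\[
A=\omega_{0,1}^-+\sum_kt^i_k\,d\nu_k,\qquad D=\sum_kd\chi_k\frac{\de}{\de t^i_k}.
\]
Conjugation by $e^{\hbar\Delta}$ fixes $D$ and sends $A$ to $A+\hbar D'$, where
\[
D'=[\Delta,A]=\sum_{j,k,l}\pair{e_j}{P_{k,l}e_i}\,d\nu_l\,\frac{\de}{\de t^j_k}.
\]
Equation \eqref{eqn:loc:Theta} says that $D+D'=\delta^-(z)$. Therefore
\begin{equation}\label{eqn:conj}
\Bigl(A^2+2\hbar A\delta^-+\hbar^2(\delta^-)^2+\hbar\frac{d\zeta^2}{4\zeta^2}+\hbar[D',A]\Bigr)e^{\mc F/\hbar}\approx0 .
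\end{equation}
Here $[D',A]\approx\pair{e_i}{P_{0,0}e_i}\,d\zeta^2$.

Near $(\alpha_i,\alpha_i)$ write $\omega_{0,2}=\bigl((\zeta-\zeta')^{-2}+b(\zeta,\zeta')\bigr)d\zeta\,d\zeta'$, with $b$ symmetric and holomorphic. Setting $\zeta=0$ in \eqref{eqn:loc:B} gives $d\Theta_0^i=\bigl(\zeta'^{-2}+b(0,\zeta')\bigr)d\zeta'$. So $b(0,0)=\pair{e_i}{P_{0,0}e_i}$ by \eqref{eqn:loc:Theta}. As $b(\zeta,-\zeta)$ is even,
\[
\frac{d\zeta^2}{4\zeta^2}+[D',A]\approx-\omega_{0,2}(z,\sigma z).
\]
Dividing \eqref{eqn:conj} by $e^{\mc F/\hbar}$, we obtain
\begin{equation}\label{eqn:loop:gen}
(A+\delta^-\mc F)^2+\hbar\bigl((\delta^-)^2\mc F-\omega_{0,2}(z,\sigma z)\bigr)\approx0 .
\end{equation}

\smallskip\noindent
\emph{Step 2: the loop equation.}
Let $2g-2+n>0$. For $I\subseteq N$, equations \eqref{eqn:delta} and \eqref{eqn:loc:B} give
\[
\Bigl(\prod_{j\in I}\delta(z_j)\Bigr)(A+\delta^-\mc F)\Big|_{t=0}=\sum_{g'\ge0}\hbar^{g'}\varpi^-_{g',1+|I|}(z,z_I),
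\]
where $A$ supplies the two unstable terms. Apply $\delta(z_2)\cdots\delta(z_n)$ to \eqref{eqn:loop:gen}, set $t=0$, and take the coefficient of $\hbar^g$. This yields
\begin{equation}\label{eqn:loop}
2\,\omega_{0,1}^-(z)\,\varpi_{g,n}^-(z,z_N)+X+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N}}^{\text{no }(0,1)}\varpi^-_{g_1,1+|I|}(z,z_I)\,\varpi^-_{g_2,1+|J|}(z,z_J)\approx0 .
\end{equation}
Here $X=-\omega_{0,2}(z,\sigma z)$ if $(g,n)=(1,1)$. Otherwise $X=\varpi^{--}_{g-1,n+1}(z,z,z_N)$, with odd parts taken in the first two arguments, which is zero if $g=0$.

Let $\mc B$ be the square bracket in \eqref{eqn:TR}, formed with $\varpi$ in place of $\omega$. If two differentials $f_1,f_2$ have holomorphic even parts, then those parts are $O(\zeta)\,d\zeta$, and so
\[
f_1\,\sigma^*f_2+f_2\,\sigma^*f_1=2f_1^+f_2^+-2f_1^-f_2^-\approx-2f_1^-f_2^- .
\]
For $(g,n)\ne(1,1)$, the bracket $\mc B$ is a finite linear combination of such expressions, by the symmetry of the $\varpi$ and Proposition~\ref{prop:local}. For $(g,n)=(1,1)$ we have $\mc B=-X$. In both cases \eqref{eqn:loop} becomes
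\[
\mc B\approx2\,\omega_{0,1}^-(z)\,\varpi^-_{g,n}(z,z_N).
\]

\smallskip\noindent
\emph{Step 3: residues.}
Put $\kappa(z)=dz_1/(z_1-z)$. The kernel in \eqref{eqn:TR} is $\kappa^-/(2\omega_{0,1}^-)$, which has a simple pole in $\zeta$. Hence
\[
\Res_{z=\alpha_i}\frac{\kappa^-}{2\omega_{0,1}^-}\,\mc B=\Res_{z=\alpha_i}\kappa^-\varpi_{g,n}^-=\Res_{z=\alpha_i}\kappa\,\varpi_{g,n}.
\]
The last equality holds because $\kappa\,\varpi_{g,n}^+$ is holomorphic, while $\kappa^+\varpi_{g,n}^-$ changes sign under $\sigma$ and so has no residue.

The functions $\de_x^k\Xi$ are rational, vanish at infinity, and have poles only at the $\alpha_i$. Thus $\varpi_{g,n}(z,z_N)$ has no other poles on $\P^1$. By the residue theorem,
\[
\sum_i\Res_{z=\alpha_i}\kappa\,\varpi_{g,n}=-\Res_{z=z_1}\kappa\,\varpi_{g,n}=\varpi_{g,n}(z_1,z_N).
\]
This is \eqref{eqn:TR} for $\varpi$. Induction on $2g-2+n$ now gives $\varpi_{g,n}=\omega_{g,n}$.
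\end{proof}

\begin{remark}
In \cite{CCGG24} the result is also phrased as an equality of CohFTs, and this follows too. The CohFT attached there to the curve, with the free normalising constant equal to $1$, has the degree zero part determined by our $h_i$. Its inverse $R$-matrix and its translation are given by the formal integrals at $\alpha_i$
\[
-\sqrt{\frac u{2\pi}}\int e^{-\zeta^2/2u}\,d\pair{\Xi}{e_j},\qquad
uh_i-\sqrt{\frac u{2\pi}}\int e^{-\zeta^2/2u}\,dy .
\]
Even parts do not contribute, and $\sqrt{u/2\pi}\int e^{-\zeta^2/2u}d\nu_{m-1}=u^m$. By Lemma~\ref{lem:R} and the formula $y^-=\sum_ky^i_k\nu_k$, the two expressions equal $\pair{S(u)e_j}{e_i}$ and $\sum_kT^i_ku^k$. So this CohFT is $\Omega=\bigl((-r)^{g-1}W^\tau_{g,n}\bigr)$. Other choices of the constant only rescale it.
\end{remark}

\subsection{The \texorpdfstring{$v_{r-2}$ and $v_1$}{two special} shifts}\label{subsec:two}

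To complete the proof of Theorem~\ref{thm:A}, we specialise \eqref{eqn:polys}. Let $\epsilon\ne0$.

The Lucas polynomials are $U_n(z,\epsilon)=(p^n-q^n)/(p-q)$ and $V_n(z,\epsilon)=p^n+q^n$, where $p+q=z$ and $pq=\epsilon$. For $\tau=\epsilon r\,v_{r-2}$ we have
\[
Q_z(w)=1-zw+\epsilon w^2=(1-pw)(1-qw).
\]
Hence $\phi_n=U_{n+1}$ and $x=V_r$. The zeros of $x'=rU_r$ are the $r-1$ distinct numbers $2\sqrt\epsilon\cos(k\pi/r)$ with $1\le k\le r-1$. Theorem~\ref{thm:main} therefore gives case (1).

For $\tau=\epsilon r\,v_1$ we have $Q_z(w)=1-zw+\epsilon w^{r-1}$. By \eqref{eqn:Newton}, $\phi_n=z^n$ for $0\le n\le r-2$, and
\[
\phi_{r-1}=z^{r-1}-\epsilon,\qquad x=z\phi_{r-1}-(r-1)\epsilon\,\phi_1=z^r-r\epsilon z .
\]
The zeros of $x'=r(z^{r-1}-\epsilon)$ are simple, so Theorem~\ref{thm:main} gives case (2). \qed

\end{document}
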